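\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sr}{\mathcal{S}^{\downarrow}}
\newcommand{\sla}{\mathcal{S}_{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the uniqueness of the standard stochastic coalescent\\ with sum kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stochastic coalescent with kernel $x^\lambda+y^\lambda$, where $0<\lambda<1$. By means of a product formula for its law at a suitable random time, we show that exactly one such process of unit mass starts from dust. It is the limit of every sequence of coalescents whose largest initial mass tends to zero.
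\end{abstract}

\noindent{\bf A.M.S. Classification.} 60 J 25, 60 K 35.

\section{Introduction}

A stochastic coalescent is a random system of clusters which merge in pairs. We fix $\lambda\in(0,1)$ and consider the sum kernel: two clusters with masses $x$ and $y$ are replaced by one cluster with mass $x+y$ at rate
$$K(x,y)=x^\lambda+y^\lambda .$$
The total mass is taken equal to $1$. Once the masses are ranked, the state of the system belongs to
$$\sr=\Big\{x_1\ge x_2\ge\dots\ge0,\ \sum_i x_i\le1\Big\},$$
which is compact for coordinatewise convergence.

For the additive kernel $x+y$, the processes issued from infinitesimal clusters are well understood. Evans and Pitman \cite{EP} obtained the standard additive coalescent as the limit, after a time shift, of the system started from $n$ equal masses. Aldous and Pitman \cite{AP} showed that other initial states with vanishing masses lead to an infinite-dimensional family of different limits. Miermont \cite{Mie} described certain mixtures of these by Lévy processes, and Basdevant \cite{Bas} proved that many of the mixtures are locally absolutely continuous with respect to the standard process. Her argument starts from the law at a single time, which is a product over the clusters and can be read through size-biased picks \cite{PPY}. The common transition semigroup then carries the comparison to the processes. The ratio of the two laws is a martingale in reversed time, and so solves an integro-differential equation.

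Aldous \cite{Ald} asked for a standard coalescent for general homogeneous kernels. For the sum kernel, the natural state space is
$$\sla=\Big\{x\in\sr:\ \sum_ix_i=1,\ Z(x):=\sum_ix_i^\lambda<\infty\Big\},\qquad d(x,y)=\sum_i|x_i^\lambda-y_i^\lambda|.$$
It is complete and separable, and the finite states are dense in it. We shall use the following theorem of Fournier and L\"ocherbach \cite{FLo}: the finite system extends to a strong Markov process on $\sla$ which is Feller, so that its finite-dimensional laws depend continuously on the initial state.

A Markov process $(X(t),t>0)$ on $\sla$ with this semigroup is said to \emph{start from dust} if $X_1(t)\to0$ in probability as $t\to0$. Fournier \cite{Fou} built such a process by compactness. That method gives neither uniqueness nor convergence of the whole approximating sequence and, as far as we know, both questions have remained open. We answer them here.

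\begin{theo}\label{main}
Let $0<\lambda<1$.
\begin{itemize}
\item There is a unique (in law) coalescent $(X^\infty(t),t>0)$ with kernel $x^\lambda+y^\lambda$ which starts from dust.
\item Let $X^n$ be the coalescent started from $x^n\in\sla$. If $x^n_1\to0$, then the finite-dimensional laws of $(X^n(t),t>0)$ converge in $\sla$ to those of $X^\infty$.
\end{itemize}
\end{theo}

Nothing is assumed about the relative sizes of the initial clusters. Thus the Aldous--Pitman family collapses to a single process when $\lambda<1$. The proof uses the exact form of $K$, and does not cover the kernels merely comparable to it which are also allowed in \cite{Fou}.

We follow Basdevant's scheme. After a change of time, the coalescent can be realized on a circle, where only neighbours merge. If the initial masses are independent, the law at a fixed time is a product over the clusters. We find its limit by size-biased picks, and the semigroup does the rest. The time change is classical for the mean-field equation (see \cite{Ley}). Circular models of the additive coalescent appear in \cite{CL}, and coarsening models which preserve the renewal property in \cite{DGY}.

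The main difficulty is that prescribed masses are not independent. We enclose them between two independent samples, using a monotonicity of the circular model. This works only if the sampling error shifts time by much less than the duration of the macroscopic stage. The condition is a strict inequality between two exponents, analogous to the Harris criterion for disordered systems \cite{Har,CCFS}. It becomes an equality for the additive kernel, and we prove that it holds for every $\lambda<1$.

Section 2 contains the proof of the theorem, given a proposition on the mean-field equation. In Section 3 we prove this proposition, by studying the integro-differential equations solved by certain ratios.

\section{Proof of Theorem \ref{main}}

Throughout the paper,
$$\omega=1-\lambda,\qquad \sigma(t)=t^{1/\omega},\qquad c_1=1-2^{\lambda-1},\qquad c_\lambda=\lambda/\Gamma(1-\lambda).$$
The letters $c,C$ denote positive constants which may change from line to line.

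\subsection{The mean-field equation}

To a family $(\mu_t)$ of non-zero measures on $(0,\infty)$ we associate
$$\phi(t,q)=\int(1-e^{-qx})\mu_t(dx),\qquad P(t,q)=\int x^\lambda e^{-qx}\mu_t(dx),$$
as well as $M(t)=P(t,0)$ and $\psi=M-P$. Then $P=D\phi$, where
$$Df(q)=c_\lambda\int_0^\infty\big(f(q+r)-f(q)\big)\,r^{-1-\lambda}dr .$$
A prime denotes a derivative in $q$. We call $(\mu_t)$, or $\phi$, a \emph{solution} on a time interval if $M$ is locally bounded and, in integrated form,
\begin{equation}\label{smol}
\partial_t\phi=-\phi\,\psi .
\end{equation}
This is Smoluchowski's equation for $K$, tested against $1-e^{-qx}$ as in \cite{MP}. Every initial measure with a finite moment of order $\lambda$ gives rise to a solution for all times \cite{FL}. For $b>0$, the map
\begin{equation}\label{scal}
\phi\longmapsto b\,\phi(b^\omega t,q/b)
\end{equation}
preserves solutions. A \emph{dust solution} is a solution on $(0,\infty)$ with $\phi(0+,q)=q$.

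\begin{prop}\label{mf}
\begin{enumerate}
\item There is exactly one dust solution $(g_t)$. Its transform $\Phi$ is invariant under \eqref{scal}, is unbounded in $q$, and satisfies $\Phi(t,q)\sim q$ as $q\to0$. In particular $\int x^\lambda g_t(dx)=M_*/t$ for some constant $M_*$.
\item If $\phi^n$ are solutions on $[0,\infty)$ with $\phi^n(0,q)\le q$ and $\phi^n(0,q)\to q$, then $\phi^n\to\Phi$ and $M^n(t)\to M_*/t$, locally uniformly in $t,q>0$.
\item We have $1\le M_*<1+\frac1{2\omega}$.
\end{enumerate}
\end{prop}

The third point is the inequality announced in the introduction. The proof is postponed to Section 3.

We need the potential measure $\mathcal U_t$ of the subordinator with Lévy measure $g_t$. Its Laplace transform is $1/\Phi(t,\cdot)$, so it has no atom at $0$. At $t=1$, scale invariance and \eqref{smol} give
\begin{equation}\label{prof}
q\,\Phi'/\Phi=1-\omega\psi .
\end{equation}
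Hence $\Phi'/\Phi$ is the Laplace transform of the bounded function $p(y)=1-\omega\int_{(y,\infty)}x^\lambda g_1(dx)$, and $y\,\mathcal U_1(dy)=(p*\mathcal U_1)(y)\,dy$. It follows that $\mathcal U_1$ has a density $U_1$. Since $yU_1(y)=(p*U_1)(y)$, this density is continuous on $(0,\infty)$. The density of $\mathcal U_t$ is $U_t(y)=U_1(y/\sigma(t))$.

Set $V_t(y)=\int_{(0,y)}x^\lambda U_t(y-x)g_t(dx)=t^{-1}V_1(y/\sigma(t))$. For $0<t_1<t_2$ and $y>0$ we have
\begin{equation}\label{UV}
t_1^{-M_*}U_{t_1}(y)-t_2^{-M_*}U_{t_2}(y)=\int_{t_1}^{t_2}t^{-M_*}V_t(y)\,dt .
\end{equation}
Indeed, both sides have the same Laplace transform, because $\partial_t(t^{-M_*}/\Phi)=-t^{-M_*}P/\Phi$. So there is a $y$ for which \eqref{UV} holds for all rational $t_1,t_2$, and then for all $t_1,t_2$. Scaling gives the other values of $y$.

\subsection{A coalescent on the circle}

Consider $n$ sites on a circle, each with a positive mass, and a wall $i$ between the sites $i$ and $i+1$. The standing walls cut the circle into blocks. Each wall falls at rate $x^\lambda$, where $x$ is the mass of the block on its left. Let $k(s)$ be the number of walls standing at time $s$, and $Y(s)$ the ranked masses of the blocks. When $k(s)\le1$, the whole circle forms one block.

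The model is \emph{monotone}. Give each wall a unit Poisson process of points $(s,a)\in(0,\infty)^2$, and let it fall at the first point for which $a$ is below its current rate. With this construction, increasing the masses makes every wall fall no later. Making one wall permanent makes the others fall no earlier.

\begin{lem}\label{circle}
Place the masses of a finite state $x\in\sla$ on the circle in uniform random order. Then $Y(s)$ has the law of $X(\tau)$, where $X$ is the coalescent started from $x$ and $\tau$ is a finite stopping time.
\end{lem}

\begin{proof}
Suppose that there are $k\ge2$ blocks and that, given the history of the mergers, their cyclic order is uniform. The total rate does not depend on this order. Each block is followed by any given other block with probability $1/(k-1)$, and after these two are merged the order is again uniform. Thus two blocks with masses $y,z$ merge at rate $K(y,z)/(k-1)$. We may therefore take for $\tau$ the first time $t$ at which $X$ has a single cluster or $\int_0^t(\#X(r)-1)\,dr=s$, where $\#$ counts the clusters.
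\end{proof}

Suppose now that the masses are independent, with a common law $\nu$ of finite support in $(0,\infty)$. Consider also the same dynamics on the sites $1,2,\dots$, with a permanent wall $0$. Let $\nu_s(j,dx)$ be the probability that at time $s$ the first block has $j$ sites and mass in $dx$. We write $\nu_s(j)$ and $\nu_s(dx)$ for the marginals, which may be defective. We set
$$u_s(j)=\PP(\text{wall $j$ stands at time $s$}),\qquad \chi(s,q)=1-\int e^{-qx}\nu_s(dx).$$

\begin{lem}\label{product}
\begin{enumerate}
\item On the half-line, the blocks at time $s$ form a renewal sequence. On the circle, the probability that the standing walls form a given non-empty set, with blocks of $j_1,\dots,j_k$ sites and masses in $dx_1,\dots,dx_k$, is $\prod_i\nu_s(j_i,dx_i)$.
\item The sequence $u_s(j)$ is non-increasing in $j$.
\item For $q>0$ we have $\partial_s\chi=\chi\,D\chi$. If $(\mu_t)$ is a solution started from $n\nu$, and
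$$N(t)=n\exp\Big(-\int_0^tM\Big),\qquad s(t)=\int_0^tN,$$
then $\chi(s(t),q)=\phi(t,q)/N(t)$.
\item Let $\tilde\chi$ correspond to another law $\tilde\nu$. If $|\tilde\chi(0,\cdot)-\chi(0,\cdot)|\le\eps\chi(0,\cdot)$ with $\eps<1$, then
$$(1-\eps)\,\chi((1-\eps)s,q)\le\tilde\chi(s,q)\le(1+\eps)\,\chi((1+\eps)s,q).$$
\end{enumerate}
\end{lem}

\begin{proof}
As long as a wall stands, it acts on the walls to its right as a permanent one. The event in (1) is therefore an intersection of independent events, one for each block. For (2), note that $u_s(j)$ is the probability that wall $j+1$ stands when wall $1$ is made permanent, and use monotonicity.

By (1), the forward equation of the first block reads
\begin{equation}\label{volt}
\partial_s\nu_s=-x^\lambda\nu_s+(x^\lambda\nu_s)*\nu_s .
\end{equation}
Its Laplace transform is $\partial_s\chi=\chi D\chi$. Letting $q\to\infty$ in \eqref{smol} shows that $N(t)=\mu_t(0,\infty)$. Moreover $\partial_t(\phi/N)=(\phi/N)P$, so $\mu_t/N(t)$ solves \eqref{volt} in the variable $s(t)$. Gronwall's lemma, applied to the total variation on bounded intervals, shows that \eqref{volt} has only one sub-probability solution. This proves (3).

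For $a>0$, the function $a\chi(as,q)$ also solves $\partial_s\chi=\chi D\chi$. Let $\chi_1,\chi_2$ be two functions of this type with $f=\chi_1-\chi_2\le0$ at $s=0$. We have
$$\partial_sf=\chi_1Df+fD\chi_2 .$$
Fix $q_0>0$ and take $C>D\chi_2$ on $q\ge q_0$. As $q\to\infty$, $f$ tends uniformly in $s$ to a non-positive constant. If $e^{-Cs}f$ had a positive maximum on $[0,S]\times[q_0,\infty)$, then $Df\le0$ at that point, and so $\partial_s(e^{-Cs}f)<0$ there. This is impossible, and (4) follows.
\end{proof}

\subsection{Independent masses}

From now on we consider sequences of circles with $n\to\infty$, and we omit the index of the sequence. The \emph{length} of a block is its number of sites divided by $n$.

\begin{prop}\label{iid}
Fix $t>0$. Suppose that $\nu$, $s$ and a number $N$ vary along the sequence in such a way that
$$n\chi(0,q)\to q,\qquad N\chi(s,q)\to\Phi(t,q)\qquad(q>0).$$
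Then $\EE k(s)/N\to U_t(1)$ and $\EE k(s)^2=O(N^2)$. The ranked lengths converge in law in $\sr$. The limit $Q_t$ depends only on $t$ and is carried by sequences with sum $1$. For $f\ge0$ vanishing outside $(0,1)$,
\begin{equation}\label{first}
Q_t\Big(\sum_if(x_i)\Big)=\int f(x)\,U_t(1-x)\,g_t(dx).
\end{equation}
Finally, $U_t\ge1$.
\end{prop}

\begin{proof}
On the half-line, let $R(y)$ be the number of standing walls within mass $y$ of the origin, and $\tilde R(y)$ the number within $ny$ sites of it. The renewal measure of the masses has Laplace transform $1/\chi(s,\cdot)$, so $\EE R(y)/N\to\int_0^yU_t$. The total mass of the first $\lfloor ny\rfloor$ sites tends to $y$ in probability, since $n\chi(0,q)\to q$. Hence, for $0<\eta<y$,
$$R(y-\eta)\le\tilde R(y)\le R(y+\eta)$$
with probability tending to $1$. The renewal property gives $\EE R^2\le2(\EE R)^2$, and likewise for $\tilde R$. By the Cauchy--Schwarz inequality, we deduce that $\EE\tilde R(y)/N\to\int_0^yU_t$.

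Since $u_s$ is non-increasing and $U_t$ is continuous, we obtain the case $r=1$ of
\begin{equation}\label{loc}
nN^{-r}u_s^{*r}(\lfloor ny\rfloor)\to U_t^{*r}(y)\quad\text{locally uniformly in }y>0 .
\end{equation}
The general case follows by induction, on cutting the convolution at $y/2$. We also see that $U_t$ is non-increasing, so $U_t\ge1$ because $\Phi\sim q$ at $0$. By Lemma \ref{product}, $\EE k(s)=nu_s(n)$ and $\EE k(s)^2\le nu_s^{*2}(n)$. This gives the assertions on $k(s)$.

Monotonicity of $u_s$ also allows us to pass to the limit in its Laplace transform. This yields
\begin{equation}\label{len}
N\Big(1-\sum_je^{-qj/n}\nu_s(j)\Big)\to\Phi(t,q),
\end{equation}
so that $N\sum_j\nu_s(j)\delta_{j/n}\to g_t$ vaguely on $(0,\infty)$.

Let $F$ be continuous with compact support in $\{x\in(0,1)^r:\sum x_i<1\}$. We sum $F$ over the lengths of all ordered $r$-tuples of distinct blocks. There are $n$ positions for the first block and $(r-1)!$ cyclic orders, and each of the $r$ gaps contributes a factor $u_s$. So the expectation of the sum is
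$$n\,(r-1)!\sum_{j_1,\dots,j_r}F\Big(\frac{j_1}n,\dots,\frac{j_r}n\Big)\,u_s^{*r}\Big(n-\sum_ij_i\Big)\prod_{i=1}^r\nu_s(j_i).$$
By \eqref{loc} and \eqref{len}, it converges to the integral of $F$ against
$$m_r(dx)=(r-1)!\;U_t^{*r}\Big(1-\sum_ix_i\Big)\prod_{i=1}^rg_t(dx_i).$$

For $\eta<1/2$, the expected total length of the blocks of length at most $\eta$ is $\sum_{j\le\eta n}j\nu_s(j)u_s(n-j)$. Its upper limit is at most $C\eta\,\Phi(t,1/\eta)\le C\eta^\omega$. Hence any limit point of the laws of the ranked lengths is carried by sequences with sum $1$.

Under such a limit point, consider the first $r$ size-biased picks. On the event that their sum is less than $1$, their law is
$$\prod_{i=1}^r\frac{x_i}{1-x_1-\dots-x_{i-1}}\;m_r(dx).$$
Otherwise, one of these picks is equal to all the mass that remains. By induction on $r$, this determines the law of the size-biased sequence. So the limit point is unique, and \eqref{first} is the case $r=1$.
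\end{proof}

\subsection{Prescribed masses}

\begin{defi}
Let $L\ge1$ and $0<\rho<1$. A finite state $x\in\sla$ is \emph{$L$-regular at scale $\rho$} if
$$\sum_ix_i^3\le L\rho^2\quad\text{and}\quad Z(x)\le L\rho^{-\omega}.$$
\end{defi}

\begin{prop}\label{det}
Fix $L$, and consider a sequence of $L$-regular states $x$ at scales $\rho\to0$. Place their $n$ masses on the circle in uniform random order. Let $N(t)$ and $s(t)$ be as in Lemma \ref{product}, for $\mu_0=\sum_{i\le n}\delta_{x_i}=n\nu$. Then, along a subsequence and for almost every $t>0$, $Y(s(t))$ converges in law in $\sla$ to $Q_t$.
\end{prop}

\begin{proof}
Constants may depend on $L$. We have $\sum x_i^2\le\sqrt L\rho$, so $n\to\infty$ and
\begin{equation}\label{init}
q-\tfrac12\sqrt L\,\rho\,q^2\le\phi(0,q)\le q,\qquad \phi(0,q)\ge c\min(q,1/\rho).
\end{equation}
The last bound follows from the first by concavity.

\medskip
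\emph{Step 1: the time scales.} By Proposition \ref{mf}(3), we can choose $\theta\in(1/2,1)$ and $m>M_*$ with
\begin{equation}\label{choice}
1-\theta>\omega(m-1).
\end{equation}
There is a $T$, independent of the state, such that $tM(t)\le m$ for $t\ge T\rho^\omega$. Otherwise we could find states and times violating this bound with $t/\rho^\omega\to\infty$. After the rescaling \eqref{scal} with $b=\sigma(t)$, they would contradict \eqref{init} and Proposition \ref{mf}(2).

Also $M(t)\le M(0)\le L\rho^{-\omega}$. Thus $N(t)/N(1)\le C\max(t,\rho^\omega)^{-m}$ for $t\le1$. Using Proposition \ref{mf}(2) again, we get, locally uniformly in $t>0$,
\begin{equation}\label{clock}
N(t)/N(1)\to t^{-M_*},\qquad s(t)/N(1)=O\big(\rho^{-\omega(m-1)}\big).
\end{equation}

\medskip
\emph{Step 2: two independent samples.} Let $J(y)=\#\{i:x_i>y\}$ and $\ell=\log(1/\rho)$. We define two laws $\nu^\pm$ on the set of values of $x$. Their tails are equal to $1$ when $J(y)=n$, and otherwise
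$$n\nu^+(y,\infty)=\min\big(n,J(y)+\ell J(y)^\theta\big),\qquad n\nu^-(y,\infty)=\big(J(y)-\ell J(y)^\theta\big)_+ .$$
Draw $n$ independent masses from each law and rank them as $x^\pm$. Let $E$ be the event that $x_i^-\le x_i\le x_i^+$ for all $i$. Equivalently,
$$\#\{i:x_i^->y\}\le J(y)\le\#\{i:x_i^+>y\}\quad\text{for all }y.$$
On the interval where $J(y)=j$, the two counts are fixed binomial variables. For $\ell\ge1$, the Chernoff bounds give
$$\PP(E^c)\le2\sum_{j\ge1}\exp\big(-\ell j^{2\theta-1}/4\big)\longrightarrow0 .$$

Let $\chi^\pm$ correspond to $\nu^\pm$. We have $n\chi(0,q)=\phi(0,q)=q\int e^{-qy}J(y)\,dy$, and
$$n|\chi^\pm(0,q)-\chi(0,q)|\le\ell q\int_0^\infty e^{-qy}J(y)^\theta dy .$$
For $q\ge1/\rho$, we bound the right-hand side by $\ell\phi(0,q)^\theta$, using Jensen's inequality. For $q\le1/\rho$, we bound it by $C\ell q\rho^{1-\theta}$, using $J(y)\le\min(y^{-1},L\rho^2y^{-3})$. In both cases \eqref{init} yields
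$$|\chi^\pm(0,q)-\chi(0,q)|\le\eps\,\chi(0,q),\qquad\eps=C\ell\rho^{1-\theta}.$$
By \eqref{choice} and \eqref{clock}, $\eps s(t)=o(N(1))$. Therefore $(1\pm\eps)s(t)=s(t^\pm)$ with $t^\pm\to t$. Points (3) and (4) of Lemma \ref{product} now show that
$$n\chi^\pm(0,q)\to q,\qquad N(t)\,\chi^\pm(s(t),q)\to\Phi(t,q).$$
So Proposition \ref{iid} applies to both samples, at the same time $s(t)$ and with the same limit $Q_t$.

\medskip
\emph{Step 3: convergence in $\sr$.} Place $x^-$, $x$ and $x^+$ on three circles according to the same uniform permutation, and use the same Poisson processes. The two outer circles carry independent masses, and the middle circle is independent of $E$. On $E$, the blocks for $x^-$ refine those for $x$, which refine those for $x^+$.

Thus, for every $r$, the three sums of the $r$ largest lengths are ordered on $E$. The expectations of the two outer sums have the same limit, so the differences tend to $0$ in probability. Hence the ranked lengths of the middle circle converge in law to $Q_t$.

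The total mass of the first $j$ sites of the middle circle has mean $j/n$ and variance at most $\sum x_i^2\to0$. It is also monotone in $j$. So mass and length are asymptotically equal, uniformly over all arcs, and $Y(s(t))$ converges in law to $Q_t$ in $\sr$.

\medskip
\emph{Step 4: the small clusters.} At time $s(t)$, the numbers of standing walls satisfy
$$\EE k^+-\big(\EE(k^+)^2\,\PP(E^c)\big)^{1/2}\le\PP(E)\,\EE k\le\EE k^- .$$
Hence $\EE k(s(t))/N(1)\to t^{-M_*}U_t(1)$. Set $z(t)=\EE[Z(Y(s(t)));\,k(s(t))\ge1]$. Walls fall at total rate $Z(Y)$ as long as one stands, so
$$\EE k(s(t_1))-\EE k(s(t_2))=\int_{t_1}^{t_2}N(t)z(t)\,dt .$$
With \eqref{UV}, this gives
$$\int_{t_1}^{t_2}\frac{N(t)}{N(1)}z(t)\,dt\longrightarrow\int_{t_1}^{t_2}t^{-M_*}V_t(1)\,dt .$$
On the other hand, Step 3 and \eqref{first} give $\liminf z(t)\ge V_t(1)$ for every $t$. By Scheff\'e's argument, $z(t)\to V_t(1)$ in $L^1_{\rm loc}(dt)$. Along a subsequence, therefore, $z(t)\to V_t(1)<\infty$ for almost every $t$.

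For such a $t$, we subtract the contribution of the masses in $(\eta,1)$, which is bounded from below by means of \eqref{first}. We get
$$\limsup\ \EE\sum_iY_i(s(t))^\lambda\,\un_{\{Y_i(s(t))\le\eta\}}\le\int_{(0,\eta]}x^\lambda U_t(1-x)\,g_t(dx).$$
The right-hand side tends to $0$ with $\eta$. Since $Y_i\le1/i$, the convergence of Step 3 holds in $\sla$.
\end{proof}

\subsection{From one time to the whole process}

\begin{lem}\label{mom}
For the coalescent started from a finite state $x\in\sla$, and for $t,\eta>0$,
$$\EE Z(X(t))\le1+\frac1{c_1t},\qquad \EE\sum_iX_i(t)^3\le(x_1^\omega+3t)^{2/\omega},$$
$$\EE\Big[\sup_{t\le r\le t+\eta}d(X(r),X(t))\,\Big|\,X(t)\Big]\le2\eta\,Z(X(t))^2 .$$
\end{lem}

\begin{proof}
For $y\le x$ we have
\begin{equation}\label{elem}
x^\lambda\le K(x,y)\le2x^\lambda,\qquad 2c_1y^\lambda\le x^\lambda+y^\lambda-(x+y)^\lambda\le y^\lambda .
\end{equation}
So $Z$ decreases along the paths, and the generator applied to $Z$ is at most $-c_1(Z^2-Z)\le-c_1(Z-1)^2$. Applied to $\sum x_i^3$, the generator is at most $6\sum x_i^{2+\lambda}\le6(\sum x_i^3)^{(1+\lambda)/2}$. Jensen's inequality and integration give the first two bounds. A merger of masses $y\le x$ moves the state by at most $2y^\lambda$ and occurs at rate at most $2x^\lambda$. This gives the third bound.
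\end{proof}

We can now prove the theorem. Fix $0<t_1<\dots<t_p$, and let $\Pi_x$ be the law of $(X(t_1),\dots,X(t_p))$ when $X(0)=x$. Let $\Delta$ be the bounded Lipschitz distance between laws on $\sla^p$. Lemma \ref{mom} provides a function $w$, with $w(0+)=0$, such that for every finite initial state and every random time $\tau\ge0$,
\begin{equation}\label{shift}
\Delta\big(\Pi_x,\ \text{law of }(X(\tau+t_i))_{i\le p}\big)\le2\PP(\tau>\eta)+w(\eta).
\end{equation}

We claim that $\Delta(\Pi_{x^n},\Pi_{y^n})\to0$ for any two sequences of finite states with $x_1^n\to0$ and $y_1^n\to0$.

Assume first that both sequences are $L$-regular at scales tending to $0$. From any subsequence, extract a further one along which Proposition \ref{det} holds for both, and take a $t$ for which it applies to both. Let $\tau$ be the stopping time of Lemma \ref{circle} for $s(t)$. By the strong Markov and Feller properties, the two laws of $(X(\tau+t_i))_{i\le p}$ have the same limit $\int\Pi_x\,Q_t(dx)$.

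It remains to see that $\tau$ is small when $t$ is small. Since $U_t\ge1$, formula \eqref{first} gives, for $0<a<1$,
$$a\,Q_t(x_1\ge a)\le1-\int_{(0,a/\sigma(t))}x\,g_1(dx)\xrightarrow[t\to0]{}0 .$$
Moreover $Z(x)\ge x_1^{-\omega}$ and $Z$ decreases along the paths. Therefore
$$\PP(\tau>\eta)\le\PP(X_1(\tau)\ge a)+a^\omega\Big(1+\frac1{c_1\eta}\Big).$$
In \eqref{shift} we let successively $n\to\infty$, $t\to0$, $a\to0$ and $\eta\to0$. This proves the claim for regular sequences.

In general, we first run the process up to the time $(x_1^n)^\omega$. By Lemma \ref{mom}, its state is then $L$-regular at scale $x_1^n$, with probability at least $1-C/L$. We do the same for $y^n$. The previous case, the Markov property and \eqref{shift} give $\limsup\Delta(\Pi_{x^n},\Pi_{y^n})\le C/L$. As $L$ is arbitrary, the claim follows.

The distance $\Delta$ is complete, so $\Pi_x$ has a limit as $x_1\to0$ among finite states. By density and the Feller property, the same holds among all states of $\sla$. These limits are the finite-dimensional laws of a process $X^\infty$. It is Markov with the coalescent semigroup, by the Feller property. It starts from dust, by the second bound of Lemma \ref{mom}.

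Finally, let $X$ be any coalescent starting from dust. The law of $(X(\eta+t_i))_{i\le p}$ is $\EE\,\Pi_{X(\eta)}$. Letting $\eta\to0$, we see that $X$ has the law of $X^\infty$. \qed

\section{The integro-differential equation}

This section proves Proposition \ref{mf}. Self-similar solutions are known to exist \cite{FL05}. The published uniqueness theorems that we know of concern other kernels (see \cite{NTV,Lau}), so we include a proof of the first two points before turning to the bound on $M_*$. Constants depend only on $\lambda$, unless otherwise stated.

\subsection{A priori bounds}

For any solution, $\phi$ and $\psi$ are increasing and concave in $q$, while $P$ is decreasing and convex. We have $\phi\le Mq^\lambda$ and
\begin{equation}\label{psi}
\psi(q)=c_\lambda\int_0^\infty\big(\phi(q)+\phi(r)-\phi(q+r)\big)r^{-1-\lambda}dr .
\end{equation}
The bracket lies between $0$ and $\phi(\min(q,r))$. So there is a constant $A$ such that $\phi\le q$ implies $\psi\le Aq^\omega$.

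Applying $D$ to \eqref{smol}, and using that $P$ decreases in $q$, we find
\begin{equation}\label{Peq}
\partial_tP=D(\phi P)-MP\le-\psi P .
\end{equation}
Thus $P/\phi$ is non-increasing in time. At $q=0$ the equation reads
$$\partial_tM=-\frac12\iint K(x,y)\big(x^\lambda+y^\lambda-(x+y)^\lambda\big)\mu_t(dx)\mu_t(dy),$$
and \eqref{elem} gives
\begin{equation}\label{Meq}
c_1\le\partial_t(1/M)\le1 .
\end{equation}

\begin{lem}\label{compact}
Let $\phi^n$ be solutions on $[0,\infty)$ with $\phi^n(0,q)\le q$ and $\phi^n(0,\cdot)\to\phi_0\not\equiv0$. Along a subsequence, $\phi^n$ converges locally uniformly to a solution $\phi$ on $(0,\infty)$ with $\phi(0+,\cdot)=\phi_0$, and $\psi^n\to\psi$.
\end{lem}

\begin{proof}
We have $0\le(\phi^n)'\le1$ and $|\partial_t\log\phi^n|\le Aq^\omega$, so Ascoli's theorem applies. The limit is a non-zero Bernstein function of $q$ which vanishes at $0$. By Fatou's lemma and \eqref{Meq}, $D\phi(t,0)\le1/(c_1t)$. So the limit has no linear part, and $M$ is locally bounded on $(0,\infty)$. Dominated convergence in \eqref{psi} and \eqref{smol} concludes the proof.
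\end{proof}

Taking $\mu^n_0=n\delta_{1/n}$ shows that dust solutions exist. Given two of them, $\phi^0$ and $\phi^1$, and $0<a<1$, we call \emph{mixed solution} a solution $\phi^a$ on $[1,\infty)$ with
$$\phi^a(1,\cdot)=(1-a)\phi^0(1,\cdot)+a\phi^1(1,\cdot).$$
We write $\xi=q\,\sigma(t)$.

\begin{lem}\label{apriori}
There is a $\delta\in(0,1)$ such that all dust solutions and mixed solutions satisfy:
\begin{enumerate}
\item[(a)] $q\exp(-A\xi^\omega)\le\phi\le q$ and $tM\le1/c_1$;
\item[(b)] $P\le C\phi\,q^{-\lambda}$ for $\xi\ge1$;
\item[(c)] $t\phi\le Cq^\lambda\min(\xi^\omega,\xi^{-\delta})$;
\item[(d)] $q\phi'\ge c\phi$;
\item[(e)] $\phi\,q^{-\lambda}\le Cq|P'|$ for $\xi\ge1$.
\end{enumerate}
Dust solutions also satisfy {\rm(f)} $\psi(t,q)\le Cq$ for $t\le1$.
\end{lem}

\begin{proof}
The inequalities (a), (b) and (d) are preserved by convex combinations. Once proved for dust solutions, they hold for mixed solutions at time $1$, and the arguments below propagate them.

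Point (a) follows from $\psi\le Aq^\omega$ and \eqref{Meq}. It implies (b) when $\xi=1$, and then at all later times, since $P/\phi$ decreases.

Let $I(q)=\int_q^\infty\phi(z)z^{-1-\lambda}dz$. Since $P(q)\ge c_\lambda\int_q^\infty(\phi(z)-\phi(q))z^{-1-\lambda}dz$, point (b) gives $I\le C\phi q^{-\lambda}=-CqI'$ for $\xi\ge1$. Hence $\phi q^{-\lambda}\le\lambda I\le CM\xi^{-\delta}$ in this range. Together with $\phi\le q$, this proves (c).

Let $W=\log(2\phi/(q\phi'))$, and let $\zeta$ be a random variable with law $xe^{-qx}\mu_t(dx)/\phi'(q)$. By Jensen's inequality and concavity,
$$e^{q\EE\zeta/2}\le\phi'(q/2)/\phi'(q)\le e^W .$$
Therefore $\partial_tW=\phi|P'|/\phi'=\phi\,\EE\zeta^\lambda\le2\phi\,q^{-\lambda}W^\lambda$. By (c), $\int\phi\,q^{-\lambda}dt\le C$. For a dust solution $W(0+)=\log2$, so $W$ is bounded, which is (d).

Cutting the integral which defines $\phi'$ at $qx=b$, we get
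$$q\phi'\le b^\omega q^\lambda P+b^{-\lambda}q^{1+\lambda}|P'|.$$
For $b$ small, (b) and (d) now give (e).

Finally, $x\mu_t(dx)$ is a probability by (a), and $x^\lambda(1-e^{-qx})\le q^\omega x\min(1,qx)^\lambda$. We also have $\min(1,y)\le e\,(1-(1-e^{-y})/y)$. With $\tilde W=\log(q/\phi)$, Jensen's inequality yields
$$\partial_t\tilde W=\psi\le e\,q^\omega(1-\phi/q)^\lambda\le e\,q^\omega\tilde W^\lambda .$$
As $\tilde W(0+)=0$, we get $\tilde W\le Cq$ for $t\le1$, and (f) follows.
\end{proof}

\subsection{The linearized equation}

Set $\cA v=D(\phi v)-D(\phi v)(0)$, and let $\Sigma_\alpha$ be the sector $\{q\ne0:|\arg q|<\alpha\}$.

\begin{lem}\label{lin}
A solution on $[1,\infty)$ is determined by its value at time $1$. For a mixed solution $\phi=\phi^a$, the derivative $v=\partial_a\log\phi^a$ exists. It is holomorphic and bounded on $\Sigma_{\pi/8}$, locally uniformly in $(a,t)$, and
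$$\partial_tv=\cA v,\qquad v(t,0+)=0 .$$
\end{lem}

\begin{proof}
We use Ovsyannikov's method. Let $\|\cdot\|_\alpha$ be the supremum norm on $\Sigma_\alpha$. On $\Sigma_{\pi/4}$, $|\phi(q)|$ is comparable to $\phi(|q|)$, and $|\psi|\le2M$. Take $\alpha<\alpha+b\le\pi/4$, $q\in\Sigma_\alpha$, and $y$ holomorphic with $\|y\|_{\alpha+b}\le1$. The increment of $\phi y$ between $q$ and $q+r$ is at most $C(\phi(|q|)+\phi(r))$. For $r\le b|q|/4$, Cauchy's estimate bounds it by $C\phi(|q|)r/(b|q|)$. Since $\phi(|q|)\le M|q|^\lambda$, we obtain
$$\|\cA y\|_\alpha\le CMb^{-\lambda}\|y\|_{\alpha+b}.$$

Let $f(t,q)$ be bounded, and holomorphic in $q$. Set $\mathcal K_fy=\int_1^tf\,\cA y$ for $t\in[1,T]$. Dividing $b$ into $j$ equal steps shows that $\mathcal K_f^j$ has norm at most $C_{f,T}^j(j/b)^{\lambda j}/j!$ from $\Sigma_{\alpha+b}$ to $\Sigma_\alpha$. These bounds are summable because $\lambda<1$. So a bounded solution of $y=y_0+\mathcal K_fy$ equals $\sum_j\mathcal K_f^jy_0$, and on smaller sectors it is at most a constant times the norm of $y_0$.

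Let $\tilde\phi$ be a second solution such that $y=\tilde\phi/\phi-1$ is bounded on $\Sigma_{\pi/4}$ at time $1$. Then $y$ stays bounded on $[1,T]$, because $\psi$ and $\tilde\psi$ are bounded, and $\partial_ty=(1+y)\cA y$. Uniqueness follows.

For $\tilde\phi=\phi^{a+\eps}$, the initial value of $y$ is $\eps v_1$, where $v_1=(\phi^1-\phi^0)/\phi^a$ is bounded. Hence $y=O(\eps)$ on smaller sectors. Define $v=\sum_j\mathcal K_1^jv_1$. Then $y-\eps v$ vanishes at time $1$ and solves the linear equation with source $y\cA y=O(\eps^2)$. So $y-\eps v=O(\eps^2)$, and $v=\partial_a\log\phi^a$.

On the real axis $v$ and $qv'$ are bounded, so the increments of $\phi v$ over a distance $r$ are $O(\phi(r))$. By dominated convergence, $\cA v(q)\to0$ boundedly as $q\to0$. Since $v_1(0+)=0$ by (a), we get $v(t,0+)=0$.
\end{proof}

\subsection{Application to uniqueness}

The equations for $v$ and $P$ contain the same operator, and so it is natural to consider their ratio. We take a second ratio and set
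$$h=\frac{(v/P)'}{(1/P)'}=v-\frac{v'}{P'}P .$$
For fixed $q$, integration gives
\begin{equation}\label{tangent}
v(z)=h(q)+\frac{v'(q)}{P'(q)}P(z)+e_q(z),\qquad e_q(z)=P(z)\int_q^z\big(h(y)-h(q)\big)\,d\frac1{P(y)} .
\end{equation}

\begin{lem}\label{heq}
We have $\partial_th=\cL h-D(\phi v)(0)$, where
$$\cL f(q)=c_\lambda\int_q^\infty\frac{\phi(z)P(z)}{(z-q)^{1+\lambda}}\Big(1+\frac{(1+\lambda)P(q)}{|P'(q)|(z-q)}\Big)\int_q^z\big(f(y)-f(q)\big)\,d\frac1{P(y)}\;dz .$$
\end{lem}

\begin{proof}
Write $\mathcal Tf=f-f'P/P'$, so that $h=\mathcal Tv$, $\mathcal T1=1$ and $\mathcal TP=0$. Fix $(t,q)$, and let $h_0$ and $B_0$ be the values of $h$ and $v'/P'$ at this point. The function $e=v-h_0-B_0P$ equals $e_q$ at time $t$, and $e_q(q)=e_q'(q)=0$. Since $h=h_0+\mathcal Te$, we have $\partial_th=\mathcal T(\partial_te)$ at $(t,q)$. By \eqref{Peq} and Lemma \ref{lin},
$$\partial_te=D(\phi e)+(h_0+B_0M)P-D(\phi v)(0).$$
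Moreover, using an integration by parts for the second formula,
$$D(\phi e)(q)=c_\lambda\int_q^\infty\frac{\phi(z)e(z)\,dz}{(z-q)^{1+\lambda}},\qquad (D(\phi e))'(q)=(1+\lambda)c_\lambda\int_q^\infty\frac{\phi(z)e(z)\,dz}{(z-q)^{2+\lambda}} .$$
The result follows from \eqref{tangent}.
\end{proof}

The operator $\cL$ is the generator of a jump process. Up to a function of time, $h$ is thus harmonic for a process run in reversed time. We show that it becomes constant, by the drift and minorization argument of Harris' ergodic theorem \cite{HM}.

\begin{lem}\label{osc}
Let $\eta=\delta/2$ and $F(t,q)=\xi^\eta$. There is a $\gamma>0$ such that, for $t\ge1$ and $q,r>0$,
$$|h(t,q)-h(t,r)|\le C\,(a(1-a))^{\eta-1}\,t^{-\gamma}\big(1+F(t,q)+F(t,r)\big).$$
\end{lem}

\begin{proof}
We begin with $t=1$. Let $\varrho=\phi^1/\phi^0$. Then
$$v=\frac{\varrho-1}{1-a+a\varrho},\qquad v'=\frac{\varrho}{(1-a+a\varrho)^2}\,(\log\varrho)' .$$
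Both fractions are bounded in absolute value by $1/(a(1-a))$, and also by $\max(\varrho,1/\varrho)\le C(1+q)$. So they are at most $C(a(1-a))^{\eta-1}(1+q)^\eta$. It remains to bound $|(\log\varrho)'|P/|P'|$. For $q\ge1$, we use $|(\log\varrho)'|\le1/q$ together with (b) and (e). For $q\le1$, we have $(\log\phi^i)'=1/q-\int_0^1(\psi^i)'dt$, so $|(\log\varrho)'|\le C$ by (f). In this range $P/|P'|\le M(1)/|P'(1,1)|\le C$ by (e). This settles the case $t=1$.

Next, convexity gives
$$1-\frac{P(z)}{P(q)}\le\min\Big(1,\frac{|P'(q)|(z-q)}{P(q)}\Big).$$
As $F$ increases in $q$, we deduce
\begin{equation}\label{drift}
t\cL F(q)\le Ct\int_q^\infty\phi(z)\frac{F(z)-F(q)}{(z-q)^{1+\lambda}}\,dz\le C_0 .
\end{equation}
The last bound follows from (c) and $\eta<\delta$, on cutting the integral at $2q$.

For $y>q$, the jump kernel of $\cL$ from $q$ dominates
$$\pi(dy)=c_\lambda\Big(\int_y^\infty\phi(z)P(z)z^{-1-\lambda}dz\Big)\,d\frac1{P(y)} .$$
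Let $R\ge1$ and $y_0=R/\sigma(t)$. By (b) and (e), $P(z)/P(y_0)\le(z/y_0)^{-c}$ for $z\ge y_0$. With (a), this gives
\begin{equation}\label{minor}
t\,\pi(y_0,\infty)=c_\lambda t\int_{y_0}^\infty\phi(z)\Big(1-\frac{P(z)}{P(y_0)}\Big)z^{-1-\lambda}dz\ge c(R)>0 .
\end{equation}

Choose $R\ge1$ with $R^\eta\ge6C_0/\eta$. Then choose $\beta>0$ with $3\beta C_0<c(R)$, and set $\gamma=\min(\eta/2,\beta C_0)$. Put $S=F(t,q)+F(t,r)$, and consider
$$\Theta(t,q,r)=h(t,q)-h(t,r)-\eps(t)(1+\beta S),\qquad\eps(t)=C(a(1-a))^{\eta-1}t^{-\gamma},$$
with $C$ so large that $\Theta<0$ at $t=1$. Fix $q_0>0$ and restrict to $q,r\ge q_0$. On bounded time intervals $h$ is bounded there, by Lemma \ref{lin}, (b) and (e). So $\Theta\to-\infty$ as $\max(q,r)\to\infty$.

Suppose that $\Theta$ vanishes for the first time at $(t,q,r)$. Then $f_+=h-\eps\beta F$ is maximal at $q$, $f_-=h+\eps\beta F$ is minimal at $r$, and $f_+(q)-f_-(r)=\eps$. All jumps of $\cL$ are upward and $f_+\le f_-$. Hence
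$$\cL f_+(q)-\cL f_-(r)\le-\eps\,\pi(\max(q,r),\infty).$$
Using Lemma \ref{heq}, \eqref{drift} and $t\partial_tF\ge\eta F$, we find
\begin{align*}
0\le\frac t\eps\,\partial_t\Theta&\le-t\pi(\max(q,r),\infty)+\beta(2C_0-\eta S)+\gamma(1+\beta S)\\
&\le-t\pi(\max(q,r),\infty)+3\beta C_0-\tfrac12\beta\eta S .
\end{align*}
This forces $S\le6C_0/\eta$, and so $\max(q,r)\le y_0$. But then the right-hand side is negative by \eqref{minor}. Thus $\Theta<0$ everywhere, and $q_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mf}, points 1 and 2]
Let $\phi^0,\phi^1$ be dust solutions and let $q_*<1$. For $0\le a\le1$, define $T(a)$ by
$$\phi^a(T(a),q_*)=e^{-A}q_* .$$
By (a) and $\phi\le Mq^\lambda$, this time exists and $1\le q_*\sigma(T(a))\le C$. On $(0,1)$, the function $T$ is locally Lipschitz, with derivative $v(q_*)/\psi(q_*)$. Here and below, functions are evaluated at time $T(a)$.

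Since $v(0+)=0$, formula \eqref{tangent} shows that $v-e_{q_*}+e_{q_*}(0+)$ is a multiple of $\psi$. Therefore
$$\frac{d}{da}\log\phi^a(T(a),z)=v(z)-\frac{\psi(z)}{\psi(q_*)}v(q_*)=e_{q_*}(z)+\Big(\frac{\psi(z)}{\psi(q_*)}-1\Big)e_{q_*}(0+).$$
Let $B\ge1$ and $z\le Bq_*$. By concavity $\psi(z)\le B\psi(q_*)$. By (a) and (e), $P(q_*)\ge q_*|P'(2q_*)|\ge cM$. So Lemma \ref{osc} bounds the derivative by $C_B(a(1-a))^{\eta-1}q_*^{\gamma\omega}$, which is integrable in $a$. Lemma \ref{compact} and the uniqueness in Lemma \ref{lin} show that $\phi^a$, and hence $T(a)$, is continuous at $a=0$ and $a=1$. We conclude that
$$\big|\log\phi^1(T(1),z)-\log\phi^0(T(0),z)\big|\le C_B\,q_*^{\gamma\omega}\qquad(z\le Bq_*).$$

Now take any $q_*>0$, and define $T(0)$ and $T(1)$ in the same way. The rescaling \eqref{scal} preserves dust solutions and the left-hand side above, and it replaces $(q_*,z)$ by $(bq_*,bz)$. Letting $b\to0$ gives $\phi^0(T(0),\cdot)=\phi^1(T(1),\cdot)$. Hence $\phi^0(T(0)+t,\cdot)=\phi^1(T(1)+t,\cdot)$ for all $t>0$. As $q_*\to\infty$, both $T(0)$ and $T(1)$ tend to $0$, and so $\phi^0=\phi^1$. Scale invariance follows from uniqueness, and the other assertions of point 1 from (a) and (d).

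In point 2, Lemma \ref{compact} gives the convergence of $\phi^n$ and $\psi^n$. Let $q$ be so large that $t'=q^{-\omega}\le t$. Since $P^n/\phi^n$ decreases in time,
$$\limsup_nP^n(t,q)\le\frac{\Phi(t,q)}{c_1t'\,\Phi(t',q)}\le C\,\Phi(t,q)\,q^{-\lambda}.$$
By (c), this tends to $0$ as $q\to\infty$. Thus $M^n=\psi^n+P^n$ converges to $M_*/t$. The convergence is locally uniform because $M^n$ is monotone.
\end{proof}

\subsection{The inequality between the exponents}

\begin{proof}[Proof of Proposition \ref{mf}, point 3]
The bound $M_*\ge1$ follows from \eqref{Meq}. For the other one, we work with the dust solution and consider
$$\Gamma(q,r)=\int(1-e^{-qx})(1-e^{-rx})\,g_t(dx)=\Phi(q)+\Phi(r)-\Phi(q+r).$$
Set $G=\Gamma/(\Phi(q)\Phi(r))$. This is the covariance of the relative errors made on $\Phi$ by Poisson sampling. Let $\psi_2=\psi(q)+\psi(r)-\psi(q+r)$, which is non-negative. A direct computation from \eqref{smol} gives
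$$\partial_tG=\frac{\psi(r)-\psi_2}{\Phi(r)}+\frac{\psi(q)-\psi_2}{\Phi(q)}+\psi_2G=D_q(\Phi(q)G)+D_r(\Phi(r)G)+\psi_2G .$$
By \eqref{Peq}, the function $\tilde P=t^{M_*}P$ solves $\partial_t\tilde P=D(\Phi\tilde P)$. So the ratio $H=G/(\tilde P(q)\tilde P(r))$ satisfies
$$\partial_tH=\mathcal J_qH+\mathcal J_rH+\psi_2H,$$
where
$$\mathcal J_qH=\frac{c_\lambda}{P(q)}\int_q^\infty\Phi(z)P(z)\frac{H(z,r)-H(q,r)}{(z-q)^{1+\lambda}}\,dz,$$
and $\mathcal J_r$ is defined in the same way. Scale invariance gives $H(t,q,r)=t^\kappa H(1,\sigma(t)q,\sigma(t)r)$, with $\kappa=\frac1\omega+2-2M_*$. At $t=1$ we therefore have
\begin{equation}\label{Heq}
\kappa H+\frac1\omega(q\partial_q+r\partial_r)H\ge\mathcal J_qH+\mathcal J_rH .
\end{equation}
We must show that $\kappa>0$.

Suppose that $\kappa\le0$. By \eqref{prof}, $\Phi(q)=q^{\alpha+o(1)}$ as $q\to\infty$, where
$$\alpha=1-\omega M_*\le\lambda-\tfrac12<\tfrac\lambda2 .$$
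The last inequality uses $\lambda<1$. By (b), it follows that $\Phi(q)P(q)\to0$ as $q\to\infty$.

Next, $\Gamma(q,r)\ge c\Phi(r)$ whenever $q\ge\max(r,1)$. Indeed, for $r\le1$ we have $\Gamma(q,r)\ge r\Gamma(1,1)$. For $r\ge1$, equation \eqref{prof} gives
$$\Gamma(q,r)\ge2\Phi(r)-\Phi(2r)\ge\big(2-2^{1-\omega\psi(1)}\big)\Phi(r).$$
Hence $H(q,r)\ge c/(\Phi(q)P(q))$ in this range. By symmetry, $H\to\infty$ as $\max(q,r)\to\infty$.

For $\eps>0$, let $(q,r)$ minimize $H+\eps(q^{-1}+r^{-1})$ on $(0,\infty)^2$. As $\eps\to0$, these points stay bounded, $H(q,r)\to\inf H$, and
$$(q\partial_q+r\partial_r)H=\eps(q^{-1}+r^{-1})\to0 .$$
So the left-hand side of \eqref{Heq} is at most $o(1)$. The penalty is decreasing, so the integrands of $\mathcal J_qH$ and $\mathcal J_rH$ are non-negative at $(q,r)$. Furthermore, $H(z,r)\ge H(q,r)+1$ for all $z$ beyond a level which does not depend on $\eps$. Since $P(q)\le M_*$, the right-hand side of \eqref{Heq} is bounded from below by a positive constant. This contradiction proves that $\kappa>0$.
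\end{proof}

\end{document}
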